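\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Additive Energy and Twisted Translation Flows]{Additive Energy \\ and Twisted Translation Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Forni's power saving for twisted ergodic integrals of almost all translation flows of higher genus. It covers all observables of Sobolev class $H^1$, all initial points and all non-zero frequencies, with explicit polynomial dependence on the frequency. The proof needs no twisted cocycle, no Veech criterion and no Erd\H os--Kahane argument. We show that the homology classes along a single orbit have small additive energy, and conclude by Parseval's identity.
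\end{abstract}

\maketitle

\section{Introduction}

A non-zero holomorphic $1$-form $h$ on a compact Riemann surface $M$ determines a flat metric, with cone points at the set $\Sigma$ of its zeros, and a horizontal unit vector field $S$ on $M\setminus\Sigma$. The flow $(\phi_t)$ of $S$ preserves area and is called the \emph{translation flow} of $h$. Throughout the paper $\mathcal H(\kappa)$ is a stratum of such forms of unit area in genus $g\geq 2$, and ``almost all'' refers to its Masur--Veech measure. We write $\e(t)=e^{2\pi i t}$. For $f$ in the Sobolev space $H^1(M)$ we put $|f|_1^2=\int_M (|f|^2+|\nabla f|^2)$, computed in the flat metric. By conformal invariance of the Dirichlet integral, $|f|_1$ is at most a constant times the $H^1$ norm of any smooth metric on $M$.

Almost all translation flows are uniquely ergodic, by H.~Masur \cite{Ma82} and W.~Veech \cite{Ve82}, and weakly mixing, by A.~Avila and G.~Forni \cite{AvF07}. None is mixing, by A.~Katok \cite{Ka80}. After the work of A.~Zorich \cite{Zo97} on interval exchanges, unique ergodicity was made effective in the following form.

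\begin{theorem}[\cite{F02}, \cite{AtF08}]\label{thm:untwisted}
There is $\alpha_0\in(0,1)$ such that, for almost all $h\in\mathcal H(\kappa)$, every $f\in H^1(M)$ of zero average satisfies, along every orbit segment of length $T\geq1$,
$$
\Big|\int_0^T f(\phi_t x)\,dt\Big|\leq C(h)\,|f|_1\,T^{1-\alpha_0}.
$$
\end{theorem}

The effective form of weak mixing is a similar bound for \emph{twisted} integrals. It is the main theorem of Forni's paper \cite[Theorem 1.8]{F22}, and our purpose is to give a simpler proof of it. Set
\begin{equation}\label{eq:w}
w(\lambda)=(1+|\lambda|)^{\frac{2g+1}{4}}\,|\lambda|^{-\frac{2g-1}{4}}\ \geq 1 .
\end{equation}

\begin{theorem}\label{thm:main}
There is $\alpha>0$, depending only on $\kappa$, and for almost all $h\in\mathcal H(\kappa)$ there is $C(h)>0$, with the following property. For all $\lambda\in\R\setminus\{0\}$, all $f\in H^1(M)$, all $T>0$ and all $x\in M$ whose orbit is defined on $[0,T]$,
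$$
\Big|\int_0^T \e(\lambda t)\,f(\phi_t x)\,dt\Big|\leq C(h)\,w(\lambda)\,|f|_1\,T^{1-\alpha}.
$$
\end{theorem}

This is Forni's statement with the explicit exponents $N_\kappa=(2g+1)/4$ and $\beta_\kappa=(2g-1)/4$, and without the assumption of zero average. The results of \cite{F22} on product flows, spectral measures and the speed of weak mixing are deduced there from these two theorems. The two theorems also combine into a bound which is uniform in the frequency. It is stated in \cite{F22} for smoother functions.

\begin{corollary}\label{cor:uniform}
There is $\alpha'>0$ such that, for almost all $h\in\mathcal H(\kappa)$, all $f\in H^1(M)$ of zero average, and all $x$ and $T$ as above,
$$
\sup_{\lambda\in\R}\Big|\int_0^T \e(\lambda t)\,f(\phi_t x)\,dt\Big|\leq C(h)\,|f|_1\,T^{1-\alpha'}.
$$
\end{corollary}

Power savings for twisted integrals were obtained by A.~Bufetov and B.~Solomyak for suspensions of substitutions \cite{BS14} and in genus two \cite{BS18}. After Forni's work they treated all genera \cite{BS21}, for Lipschitz functions and $\lambda$ in a compact subset of $\R\setminus\{0\}$. The proofs in \cite{F22} and \cite{BS21} both have two main parts. The first is a quantitative form of Veech's criterion \cite{Ve84}: there is cancellation if the renormalizations of $\lambda[\re h]$ are often far from the integer lattice. It is proved by twisted Hodge theory and a cocycle on currents in \cite{F22}, and by matrix Riesz products in \cite{BS18}, \cite{BS21}. The second is a ``linear elimination'', or Erd\H os--Kahane, argument, which covers the parameters at which the criterion fails for some $\lambda$. The later works known to us, such as \cite{AFS23}, \cite{F23} and \cite{MS26}, follow the same scheme.

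Our proof uses neither part. Let $v_0,v_1,\ldots\in H_1(M,\Z)$ be the classes obtained by closing up one orbit at its successive returns to a transversal. A twisted sum along this orbit is the value at $\lambda[\re h]$ of a trigonometric polynomial with frequencies $v_p$. The fourth moment of this polynomial is controlled by the \emph{additive energy}
\begin{equation}\label{eq:energy}
E_n=\#\{(p,q,p',q')\in\{0,\dots,n-1\}^4 : v_p+v_q=v_{p'}+v_{q'}\}.
\end{equation}
Taking a supremum along lines through the origin costs one derivative, that is, a factor $n$. Hence the trivial bound $E_n\leq n^3$ corresponds exactly to the trivial bound $n$ for the sum, and any power saving for $E_n$ suffices. Such a saving holds because the integral of a suitable closed form along the orbit is far from affine at a positive proportion of scales. The only deep input is the positivity of the second Kontsevich--Zorich exponent \cite{F02}, which the earlier proofs also need. The frequency $\lambda$ never enters the renormalization.

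\begin{remark}
Several ingredients are borrowed. Varying the return times over a fixed interval exchange is the point of view of \cite{AvF07}, \cite{BS18} and \cite{F22}. The link between the second exponent and deviations, in Lemma \ref{lem:deviation}, is due to Zorich \cite{Zo97}. Energy bounds obtained by gaining a fixed factor at many scales appear, for regular fractal sets, in work of S.~Dyatlov and J.~Zahl \cite{DZ16}. Passing from a mean value to a bound which is uniform in one parameter, for almost all values of the others, is familiar for Weyl sums (see T.~Wooley \cite{Wo16}); we do it by the device of P.~Gallagher \cite{Ga67}. Unlike \cite{F22} and \cite{BS21}, we do not estimate the Hausdorff dimension of exceptional sets, and we consider only Masur--Veech measures.
\end{remark}

Section \ref{sec:flows} lists the standard facts that we use. Section \ref{sec:scales} finds many scales with good recurrence and growing deviations. Section \ref{sec:energy} bounds the energy, and Section \ref{sec:sums} turns an energy bound into a bound for twisted sums. Theorem \ref{thm:main} and Corollary \ref{cor:uniform} are proved in Section \ref{sec:proofs}. Theorem \ref{thm:untwisted} is used only for the corollary.

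\section{Translation Surfaces and Flows}\label{sec:flows}

A stratum has finitely many connected components \cite{KZ03}. We therefore fix one of them, with its Masur--Veech probability measure $\mu$.

A horizontal leaf is \emph{regular} if the flow along it is defined for all $t\in\R$, and \emph{singular} otherwise. Almost every point of $M$ lies on a regular leaf. An \emph{arc} is a compact segment of a regular leaf, oriented by the flow. Two arcs are \emph{parallel} if they coincide or are the horizontal sides of a closed flat rectangle embedded in $M\setminus\Sigma$. A \emph{transversal} is an open vertical segment in $M\setminus\Sigma$ each of whose endpoints is a zero or lies on a singular leaf.

We use the following four facts. For the first two see also \cite{Yo10} and \cite{Zo06}.

\smallskip
\noindent\textbf{(A) First returns} (\cite{Ke75}, \cite{Ve82}). Almost all $h$ have no horizontal saddle connection. For such $h$ every infinite horizontal half-leaf is dense. Every transversal $J$ is, up to finitely many points, a finite disjoint union of transversals $J_a$ on which the first return map to $J$ is a translation and the return time is a constant $\tau_a$. The rectangles $\{\phi_t y : y\in J_a,\ 0<t<\tau_a\}$ tile $M$, so all sufficiently long arcs meet $J$. A first return orbit from $J_a$, closed up along $J$, defines a class $\zeta_a\in H_1(M,\Z)$. These classes span $H_1(M,\R)$.

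\smallskip
\noindent\textbf{(B) Zippered rectangles} (\cite{Ve82}). If the area is not normalized, the component is covered, up to a null set, by countably many families $h(\ell,\rho)$ of the following kind. The parameter $\ell$ ranges over $\R_+^d$ and $\rho$ over an open cone in $\R^d$. The vector $\rho+i\ell$ gives period coordinates, so the Masur--Veech measure class is the Lebesgue class and $[\re h]\in H^1(M,\R)$ is the image of $\rho$ under a linear surjection. Each surface of the family has a transversal $I$ whose return map exchanges intervals $I_1,\dots,I_d$ of lengths $\ell_1,\dots,\ell_d$. The permutation and the classes $\zeta_a$ are constant in the family.

\smallskip
\noindent\textbf{(C) The Teichm\"uller flow} (\cite{Ma82}, \cite{Ve82}, \cite{Ve86}). The flow $g_th=e^{-t}\re h+ie^{t}\im h$ preserves $\mu$ and is mixing. In particular $g_{\log 2}$ is ergodic.

\smallskip
\noindent\textbf{(D) The second exponent} (\cite{F02}; see also \cite{AV07}). The second Lyapunov exponent $\theta$ of the Kontsevich--Zorich cocycle satisfies $0<\theta\leq1$. Let $\|\cdot\|_h$ denote the Hodge norm. By the Oseledets theorem, for almost all $h$ there is a two-dimensional subspace of $H^1(M,\R)$ whose non-zero elements $c$ satisfy
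\begin{equation}\label{eq:oseledets}
\liminf_{t\to+\infty}\frac1t\log\|c\|_{g_th}\geq\theta .
\end{equation}

\section{Recurrence and Deviations}\label{sec:scales}

\begin{definition}
For $K\geq1$, we say that $h$ is \emph{$K$-good} if:
\begin{enumerate}
\item[(a)] for every arc $\gamma$ of length $1$, every arc of length $K$ contains an arc parallel to $\gamma$;
\item[(b)] for every $c\in H^1(M,\R)$ there is a loop $\zeta$, made of an arc of length at most $K$ and a vertical segment of length at most $1$, with $\|c\|_h\leq K|\langle c,\zeta\rangle|$.
\end{enumerate}
\end{definition}

The set of $K$-good forms increases with $K$. It is measurable, since its complement is a projection of a Borel set.

\begin{lemma}\label{lem:good}
If $h$ has no horizontal saddle connection, it is $K$-good for some $K$.
\end{lemma}

\begin{proof}
No leaf is closed and singular leaves are dense. So there is a transversal $J$, of length at most $1$, so short that all its return times exceed $1$. The classes $\zeta_a$ span the homology, which gives (b) for large $K$.

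Let $J_{ab}$ be the set of points of $J_a$ whose first return lies in $J_b$. The non-empty sets $J_{ab}$ are finitely many transversals, so by (A) there is $B$ such that every arc of length $B$ meets all of them. An arc of length $1$ can be written as $\gamma=\phi_{[s,s+1]}(y)$, with $y$ in some $J_{ab}$ and $0\leq s<\tau_a$. The map $(y',t)\mapsto\phi_ty'$ is defined on $J_{ab}\times[s,s+1]$, because $s+1<\tau_a+\tau_b$. It is injective there, because return times exceed $1$. Hence $\phi_{[s,s+1]}(y')$ is parallel to $\gamma$ for each $y'\in J_{ab}$ on a regular leaf. This gives (a) for $K\geq B+\max_a\tau_a+1$.
\end{proof}

We fix once and for all $K=2^k$ such that the $K$-good forms have measure greater than $1-\theta/4$. We call $j\in\N$ a \emph{good scale} of $h$ if $g_{j\log2}h$ is $K$-good. By (C) and Birkhoff's theorem, for almost all $h$ the good scales have a density, which is greater than $1-\theta/4$. In particular
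\begin{equation}\label{eq:gaps}
\text{the ratio of consecutive good scales tends to }1.
\end{equation}
Passing from $h$ to $g_{j\log 2}h$ preserves arcs and rectangles, divides horizontal lengths by $2^j$ and multiplies vertical lengths by $2^j$. Condition (a) thus has the following consequence on the surface $h$.

\smallskip
\noindent\textbf{(R)} \emph{Let $j$ be a good scale and $\gamma$ an arc of length at most $2^j$. Every arc of length $2^{j+k}$ contains an arc parallel to $\gamma$, and the rectangle between them has height at most $1$.}

\smallskip
\noindent To see this, first prolong $\gamma$ to length $2^j$, and note that an embedded rectangle has area at most $1$.

For a $1$-form $\eta$ which is bounded in the flat metric, define
$$
\Delta(r)=\sup\Big\{\Big|\int_\gamma\eta-\int_{\gamma'}\eta\Big| : \gamma,\gamma'\text{ arcs of equal length at most }r\Big\}.
$$
This function is non-decreasing. Cutting arcs in half shows that $\Delta(2r)\leq2\Delta(r)$.

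\begin{lemma}\label{lem:deviation}
For almost all $h$ there is a smooth real closed $1$-form $\eta$, of flat norm at most $1$ at every point, such that
$$
\liminf_{j\to\infty}\frac1j\log_2\Delta(2^j)\geq\theta .
$$
\end{lemma}

\begin{proof}
The plane given by (D) contains a class $c\neq0$ with $\int_Mc\wedge\im h=0$. Represent $c$ by a closed form $\eta$ which vanishes near $\Sigma$, and rescale both so that $|\eta|\leq1$. The function $\eta(S)$ has zero average. Since the flow preserves area, the integral of $\eta$ over the arc $\gamma'$ of a given length starting at $x$ has zero average in $x$. Averaging over $\gamma'$ in the definition of $\Delta$, we get $|\int_\gamma\eta|\leq\Delta(r)$ for all arcs $\gamma$ of length at most $r$. Condition (b) now gives, at each good scale $j$,
$$
\|c\|_{g_{j\log2}h}\leq K\big(\Delta(2^{j+k})+1\big).
$$
The lemma follows from \eqref{eq:oseledets}, \eqref{eq:gaps} and the monotonicity of $\Delta$.
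\end{proof}

From now on $\Delta$ refers to this form $\eta$. Put $m=\lceil8/\theta\rceil$. We call $j\geq m$ a \emph{rough scale} if it is good and
\begin{equation}\label{eq:rough}
\Delta(2^j)\geq16\,\Delta(2^{j-m}).
\end{equation}

\begin{lemma}\label{lem:rough}
For almost all $h$ the rough scales have lower density greater than $\theta/4$.
\end{lemma}

\begin{proof}
The doubling inequality and Lemma \ref{lem:deviation} show that $\Delta(r)>0$ for $r>0$. The numbers $b_j=\log_2\Delta(2^j)-\log_2\Delta(2^{j-m})$ lie in $[0,m]$, and \eqref{eq:rough} says that $b_j\geq4$. Let $\nu(n)$ count the $j\in[m,n]$ with $b_j\geq 4$. By telescoping and Lemma \ref{lem:deviation},
$$
m\theta n-o(n)\leq\sum_{j=m}^nb_j\leq4n+m\,\nu(n).
$$
So \eqref{eq:rough} holds on a set of lower density at least $\theta-4/m\geq\theta/2$. The scales which are not good have density less than $\theta/4$.
\end{proof}

\section{Additive Energy}\label{sec:energy}

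Let $I$ be a transversal, of length $|I|$, and let $x_0\in I$ lie on a regular leaf. Let $0=t_0<t_1<\cdots$ be the times at which the forward orbit of $x_0$ meets $I$, and put $x_p=\phi_{t_p}x_0$. Let $v_p\in H_1(M,\Z)$ be the class of the orbit from $x_0$ to $x_p$, closed up along $I$. Then
\begin{equation}\label{eq:vp}
t_p=\langle[\re h],v_p\rangle,\qquad v_0=0,\qquad v_{p+1}-v_p=\zeta_a\quad\text{if }x_p\in I_a .
\end{equation}
Let $E_n$ be the energy \eqref{eq:energy} of this sequence.

\begin{theorem}\label{thm:energy}
There is $\delta\in(0,1)$ such that, for almost all $h$ and all $I$ and $x_0$ as above, $E_n=O(n^{3-\delta})$. The implied constant may depend on $h$, $I$ and $x_0$.
\end{theorem}

\begin{proof}
For $t\in\R$ let $\Psi(t)=\int_0^t\eta(S)(\phi_ux_0)\,du$. Then $|\Psi(t_p)-\langle[\eta],v_p\rangle|\leq|I|$. Fix the index $q'$, put $z=t_{q'}$, and define
$$
F(s,t)=\Psi(s)+\Psi(t)-\Psi(s+t-z)-\Psi(z),\qquad Z=\{(s,t):|F(s,t)|\leq4|I|\}.
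$$
Suppose that $v_p+v_q=v_{p'}+v_{q'}$. Pairing with $[\re h]$ gives $t_{p'}=t_p+t_q-z$, so $p$ and $q$ determine $p'$. Pairing with $[\eta]$ then gives $(t_p,t_q)\in Z$. We show that $Z$ has holes at all large rough scales. Dyadic squares are taken to be closed.

\smallskip
\noindent\emph{Claim. There is $j_0$, independent of $z$, such that for every rough scale $j\geq j_0$, every dyadic square $Q$ of side $2^{j+k}$ contains a dyadic square of side $2^{j-m}$ disjoint from $Z$.}

\smallskip
Let $(s_*,t_*)$ be the lower left corner of $Q$. Choose two arcs of equal length $u\leq2^j$ on which the integrals of $\eta$ differ by at least $\Delta(2^j)-1$. Consider the piece of the orbit of $x_0$ which starts at time $s_*+t_*-z$ and has length $2^{j+k}$. By (R) it contains a parallel copy of each of the two arcs. Write their starting times as $s+t_*-z$ and $s'+t_*-z$, with $s,s'\in[s_*,s_*+2^{j+k}]$. By Stokes' theorem, passing to such a copy changes the integral of $\eta$ by at most $2$. In the following mixed difference only the term $\Psi(s+t-z)$ of $F$ survives, and it gives the difference of the integrals over the two copies. Hence
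$$
|F(s,t_*+u)-F(s,t_*)-F(s',t_*+u)+F(s',t_*)|\geq\Delta(2^j)-5 .
$$
It follows that $|F|\geq(\Delta(2^j)-5)/4$ at some point of $Q$.

On the other hand, an increment of $F$ in one variable is a difference of integrals of $\eta$ over two arcs of equal length. So $F$ oscillates by at most $2\Delta(r)$ on a square of side $r$. Take a dyadic subsquare of $Q$ of side $2^{j-m}$ containing the point just found. On it, by \eqref{eq:rough},
$$
|F|\geq\frac{\Delta(2^j)-5}{4}-2\Delta(2^{j-m})\geq\frac{\Delta(2^j)}{8}-\frac54 .
$$
This exceeds $4|I|$ for large $j$, which proves the claim.

\smallskip
Put $L=k+m$. For $0\leq i\leq N$ let $A_i$ be the total area of the dyadic squares of side $2^i$ in $[0,2^N]^2$ which meet $Z$. Then $A_0\leq A_1\leq\dots\leq A_N\leq4^N$, and the claim gives
$$
A_{j-m}\leq(1-4^{-L})\,A_{j+k}\qquad\text{for all rough }j\in[j_0,N-k].
$$
By Lemma \ref{lem:rough} there are at least $\theta N/4$ such $j$ when $N$ is large, independently of $z$. At least $\theta N/(4L)$ of them are congruent modulo $L$, and for these the intervals $(j-m,j+k)$ are disjoint. Therefore
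$$
A_0\leq4^N(1-4^{-L})^{\theta N/(4L)}=2^{(2-\delta)N},\qquad \delta:=-\frac{\theta}{4L}\log_2(1-4^{-L}).
$$
The gaps $t_{p+1}-t_p$ take finitely many positive values. So the points $(t_p,t_q)$ with $p,q<n$ lie in a square $[0,2^N]^2$ with $2^N=O(n)$, and each unit square contains $O(1)$ of them. Thus $O(n^{2-\delta})$ of them lie in $Z$, uniformly in $q'$. Summing over $q'<n$ completes the proof.
\end{proof}

\section{Twisted Sums}\label{sec:sums}

This section involves no dynamics. Recall the weight $w$ from \eqref{eq:w}.

\begin{lemma}\label{lem:moment}
Let $(v_p)$ be a sequence in $\Z^{2g}$ with $|v_p|=O(p)$ and $E_n=O(n^{3-\delta})$, where $0<\delta<1$. Let $(u_p)$ be a bounded sequence in a complex Hilbert space, and put
$$
P_n(\xi)=\sum_{p=0}^{n-1}\e(\langle\xi,v_p\rangle)\,u_p .
$$
For Lebesgue almost every $\xi\in\R^{2g}$ there is $C(\xi)$ such that
$$
\|P_n(\lambda\xi)\|\leq C(\xi)\,w(\lambda)\,n^{1-\delta/8}\qquad\text{for all }n\geq1\text{ and }\lambda\neq0 .
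$$
\end{lemma}

\begin{proof}
We may assume $\|u_p\|\leq1$. The function $Q_n=\|P_n\|^2$ is a trigonometric polynomial on $\T^{2g}=\R^{2g}/\Z^{2g}$, with frequencies of size $O(n)$. Its coefficient at $v$ has modulus at most $\#\{p,q<n : v_p-v_q=v\}$, and the squares of these counts add up to $E_n$. By Parseval's identity $\int Q_n^2\leq E_n$ and $\int|\nabla Q_n|^2=O(n^2E_n)$. The Cauchy--Schwarz inequality then gives
$$
\int_{\T^{2g}}\big(Q_n^2+|\nabla(Q_n^2)|\big)=O(nE_n)=O(n^{4-\delta}).
$$
Let $G_n(\xi)=(1+|\xi|)^{-2g-1}Q_n(\xi)^2$. Summing over unit cubes, we get $\int_{\R^{2g}}|\nabla G_n|=O(n^{4-\delta})$. In polar coordinates this says that the function
$$
W_n(\sigma)=\int_\R|\nabla G_n(r\sigma)|\,|r|^{2g-1}\,dr
$$
has integral $O(n^{4-\delta})$ over the unit sphere. Since $G_n$ vanishes at infinity, integrating outwards from $\lambda\sigma$ gives $G_n(\lambda\sigma)\leq|\lambda|^{1-2g}W_n(\sigma)$. Equivalently,
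\begin{equation}\label{eq:line}
\|P_n(\lambda\sigma)\|\leq w(\lambda)\,W_n(\sigma)^{1/4}\qquad\text{for all }\lambda\neq0 .
\end{equation}

Let $n_i=\lceil i^{4/\delta}\rceil$ for $i\geq1$. The function $\sum_in_i^{\delta/2-4}W_{n_i}$ is integrable on the sphere, because $\sum_in_i^{-\delta/2}<\infty$. Hence $W_{n_i}(\sigma)=O(n_i^{4-\delta/2})$ for almost every $\sigma$. By \eqref{eq:line} this proves the bound for $\xi=\sigma$ and $n=n_i$. For $n_i\leq n<n_{i+1}$ we have $\|P_n-P_{n_i}\|\leq n_{i+1}-n_i=O(n^{1-\delta/4})$, and $w\geq1$, so the bound holds for all $n$. Finally it passes from $\sigma$ to $\xi=s\sigma$ for any $s>0$, since $w(s\lambda)/w(\lambda)$ is bounded in $\lambda$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

In this section $C$ denotes constants which may depend on $h$, but not on $\lambda$, $f$, $x$ or the length of the orbit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
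We take $\alpha=\delta/16$, with $\delta$ as in Theorem \ref{thm:energy}.

\smallskip
\emph{Step 1: sums along one orbit.} Fix a family $h(\ell,\rho)$ as in (B), with transversal $I$, and let $x_0$ be the midpoint of $I$. Discarding a null set, assume that the $\ell_a$ are rationally independent. Then $x_0$ lies on a regular leaf. Indeed, its orbit under the interval exchange stays in $\frac12\sum_a\ell_a+\sum_a\Z\ell_a$, while the singular points of the exchange and of its inverse lie in $\sum_a\Z\ell_a$.

Define $x_p$, $t_p$ and $v_p$ as in Section \ref{sec:energy}. Let $V=\bigoplus_aH^1(I_a)$, and let $u_p\in V^*$ be evaluation at $x_p$. By the Sobolev inequality on an interval, the sequence $(u_p)$ is bounded. By \eqref{eq:vp} we have $|v_p|=O(p)$. \emph{Both sequences depend only on $\ell$, and not on $\rho$.}

The classes $v_p$ do not change when $h$ is rescaled. So Theorem \ref{thm:energy} gives $E_n=O(n^{3-\delta})$ for almost every $(\ell,\rho)$, hence for almost every $\ell$. For each such $\ell$, the conclusion of Lemma \ref{lem:moment} holds at $\xi=[\re h(\ell,\rho)]$ for almost every $\rho$, because $\rho\mapsto\xi$ is a linear surjection. The set of pairs $(\ell,\rho)$ at which it holds is Borel, since $\|P_n(\lambda\xi)\|$ is continuous in $(\lambda,\ell,\rho)$ on the set where $\ell$ is rationally independent. By Fubini's theorem and \eqref{eq:vp}, for almost every $(\ell,\rho)$ we have
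\begin{equation}\label{eq:sums}
\Big|\sum_{p=0}^{n-1}\e(\lambda t_p)\,\varphi(x_p)\Big|\leq C\,w(\lambda)\,\|\varphi\|_V\,n^{1-\delta/8}\qquad(\varphi\in V,\ \lambda\neq0,\ n\geq1).
\end{equation}
Rescaling $h$ only changes the constant in \eqref{eq:sums}. So $\mu$-almost every $h$ of unit area has a transversal $I$ for which \eqref{eq:sums} holds. We fix such an $h$ which also satisfies \eqref{eq:gaps}.

It suffices to prove the theorem for smooth $f$ and for $x$ on a regular leaf. Any other orbit segment is a limit of arcs, and the integral along a fixed segment is continuous on $H^1(M)$ by the trace theorem.

\smallskip
\emph{Step 2: short arcs.} On a Euclidean rectangle, restriction to a horizontal line is bounded from $H^1$ to $L^q$ for every $q<\infty$, uniformly in the line (see \cite[Theorem 5.4]{Ad75}). An arc of length at most $1$ crosses the rectangles over $I$ a bounded number of times. H\"older's inequality with $q=1/\alpha$ therefore gives
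\begin{equation}\label{eq:trace}
\int_0^T|f(\phi_tx)|\,dt\leq C\,|f|_1\,T^{1-\alpha}\qquad\text{for }T\leq1 .
\end{equation}
This proves the theorem for $T\leq1$.

\smallskip
\emph{Step 3: integrals along the orbit of $x_0$.} Define
$$
f_\lambda(y)=\int_0^{\tau_a}\e(\lambda t)f(\phi_ty)\,dt\quad(y\in I_a),\qquad \Lambda(s)=\int_0^s\e(\lambda t)f(\phi_tx_0)\,dt .
$$
Differentiating in $y$ and applying the Cauchy--Schwarz inequality, we get $\|f_\lambda\|_V\leq C|f|_1$. The sum in \eqref{eq:sums} for $\varphi=f_\lambda$ equals $\Lambda(t_n)$. For $t_n\leq s<t_{n+1}$ we have $n\leq Cs$, and $|\Lambda(s)-\Lambda(t_n)|\leq C|f|_1$ by \eqref{eq:trace}. Hence
\begin{equation}\label{eq:oneorbit}
|\Lambda(s)|\leq C\,w(\lambda)\,|f|_1\,(1+s)^{1-\delta/8}\qquad\text{for all }s\geq0 .
\end{equation}

\smallskip
\emph{Step 4: all arcs.} Let $T\geq1$, and let $j$ be the least good scale with $2^j\geq T$. By \eqref{eq:gaps}, $2^j\leq CT^{1+\delta/16}$. By (R), the arc $\phi_{[0,T]}(x)$ is parallel to an arc $\phi_{[s,s+T]}(x_0)$ with $0\leq s\leq s+T\leq2^{j+k}$. The rectangle between them is embedded, so integration along its vertical segments gives
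$$
\int_0^T|f(\phi_tx)-f(\phi_{s+t}x_0)|\,dt\leq\int_M|\nabla f|\leq|f|_1 .
$$
Together with \eqref{eq:oneorbit}, this yields
$$
\Big|\int_0^T\e(\lambda t)f(\phi_tx)\,dt\Big|\leq|f|_1+|\Lambda(s+T)-\Lambda(s)|\leq C\,w(\lambda)\,|f|_1\,T^{(1+\delta/16)(1-\delta/8)} .
$$
The last exponent is less than $1-\alpha$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
We take $\alpha'=\alpha\alpha_0/g$, which is at most $\alpha/2$. By \eqref{eq:trace} we may assume $T\geq1$. As before, we may take $f$ smooth and $x$ on a regular leaf. Put $U=T^{\alpha/g}$.

If $U^{-1}\leq|\lambda|\leq T^\alpha$, then $w(\lambda)\leq CT^{\alpha/2}$ and Theorem \ref{thm:main} gives the result.

If $|\lambda|\leq U^{-1}$, cut $[0,T]$ into at most $2T/U$ intervals of length at most $U$. On each of them, integration by parts, Theorem \ref{thm:untwisted} and \eqref{eq:trace} bound the twisted integral by $C|f|_1U^{1-\alpha_0}$. The total is at most $C|f|_1T^{1-\alpha'}$.

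If $|\lambda|\geq T^\alpha$, integration by parts in the definition of $f_\lambda$ gives $\|f_\lambda\|_{L^2}\leq C|\lambda|^{-1}|f|_1$. Hence
$$
\sup|f_\lambda|^2\leq C\|f_\lambda\|_{L^2}\|f_\lambda\|_V\leq C|\lambda|^{-1}|f|_1^2 .
$$
Cutting the arc at its visits to $I$, we bound the twisted integral by $C|f|_1(1+T|\lambda|^{-1/2})\leq C|f|_1T^{1-\alpha/2}$.
\end{proof}

\end{document}
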